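# One spiral per stage: a short proof of full flexibility for two-dimensional isometric immersions into $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka proved that, for a metric of class $C^s$ on a planar disc, $0<s\le 2$, every strictly short immersion into $\mathbb R^4$ is a uniform limit of $C^{1,\alpha}$ isometric immersions, for each $\alpha<s/2$. We give a short, self-contained proof. Each stage of the iteration adds a single Nash spiral with slightly modulated phase and radius. The modulation is found from an explicit differential right inverse of one fixed linear operator. For $s<2$ the proof also reaches the endpoint $\alpha=s/2$, which is optimal.

## 1. Introduction

We write $p=(x,y)$ for points of $\mathbb R^2$. For a scalar or vector-valued function $f$ we write $df^2=Df^TDf$ for the induced metric. Products of one-forms are symmetric products, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor.

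**Theorem 1.** *Let $n\ge4$, $0<\alpha<1$, and let $K\subset\mathbb R^2$ be compact. Let $g$ be a continuous Riemannian metric near $K$ such that, for some constant $[g]$,*
$$|g(p+z)+g(p-z)-2g(p)|\le [g]\,|z|^{2\alpha}\tag{1}$$
*for all $p$ in a neighbourhood of $K$ and all $z$ in a neighbourhood of $0$. Let $u$ be a $C^1$ map from a neighbourhood of $K$ to $\mathbb R^n$ with $0<du^2<g$ on $K$. Then for every $\epsilon>0$ there is $\bar u\in C^{1,\alpha}(\mathbb R^2,\mathbb R^n)$ with*
$$d\bar u^2=g\quad\text{and}\quad|\bar u-u|\le\epsilon\qquad\text{on }K .$$

This contains Lewicka's theorem [L, Theorem 1.1]. There $n=4$ and $K=\bar\omega$, with $\omega$ a bounded open set diffeomorphic to a disc. The metric is in $C^{r,\beta}(\bar\omega)$ with $0<s:=r+\beta\le2$, and $0<\alpha<\min\{s/2,1\}$. In [L], functions on $\bar\omega$ are by definition restrictions of functions of the same class on $\mathbb R^2$. The second differences of such a $g$ are bounded by a multiple of $|z|^s$, so (1) holds whenever $2\alpha\le s$.

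### Previous results

The $C^1$ theory is due to Nash [N1] and Kuiper [Ku]. Källén [Kä] obtained all exponents $\alpha<s/2$ in high codimension. Smooth isometric immersions into $\mathbb R^4$ were constructed by Poznyak [P] for discs, and in the recent preprint [O] for closed surfaces. Neither of these two results covers metrics of low regularity.

Lewicka's proof [L] builds on her work with Inauen on the Monge–Ampère system [IL1]. Cao, Hirsch, Inauen and Lewicka [CHIL] reworked the scheme and extended it to higher dimensions. Inauen and Lewicka [IL2] then showed how to transfer such schemes from the Monge–Ampère system to isometric immersions. Together with [CHIL], this gives a second, more modular proof.

In both proofs a single stage consists of many rounds of three corrugations at increasing frequencies, and the number of rounds tends to infinity as $\alpha\to1$. Each round uses a Källén iteration and repeated integration by parts. Structural information must also be carried from round to round: componentwise bounds on the second fundamental form in [L], and an expansion of the earlier oscillations in [CHIL].

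### What is new

Here a stage is one perturbation at one length scale. It uses only a bound on $|D^2u|$, and no information on its structure. The iteration is geometric and uses one fixed reference frame. The proof occupies Sections 2–4 and quotes no result on isometric immersions or on the Monge–Ampère system.

Theorem 1 also includes the endpoint $\alpha=s/2$ for $s<2$. The works above require $\alpha<s/2$, and to my knowledge the endpoint is new. Section 5, which is not needed for Theorem 1, shows that it cannot be improved.

The idea is as follows. On a nearly flat surface, a normal displacement $aV$ and a tangential displacement $a^2w$ change the metric by about $a^2(dV^2+Dw+Dw^T)$. For small $t$, take
$$V=(1+t^2b)\,e^{i(x+tZ)},\qquad w=-tZe_1+t^2W .$$
Up to terms of order $t^3$,
$$dV^2+Dw+Dw^T=dx^2+t^2\big(dZ^2+2b\,dx^2+DW+DW^T\big).$$
At a suitable trigonometric polynomial $(Z,b,W)$, the bracket is constant and its linearization has an exact right inverse that is a differential operator. An error of order $t^3$ can therefore be reduced to any power of $t$ without changing the length scale.

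Several ingredients are borrowed.

- The spiral and Lemma 4 are Nash's [N1].
- The mollification and commutator estimate are from [CDS].
- Keeping a prescribed defect for the next stage is as in [DIS, L].
- The use of finitely many iterations that lose derivatives follows [Kä].
- Absorbing oscillatory errors by a tangential displacement follows [CHI].
- Using one map as both reference map and first iterate is as in [IL2].
- The term $2b\,dx^2$ reflects Nash's use of curvature to solve linearized equations algebraically [N2]. This device is applied in $\mathbb R^4$ in [O].
- Lemma 2 is an explicit instance of Gromov's principle that generic underdetermined linear operators have differential right inverses [G, §2.3.8].

## 2. The model equation

For scalar functions $Z,b$ and an $\mathbb R^2$-valued function $W$, put
$$\Lambda(b,W)=2b\,dx^2+DW+DW^T,\qquad Q(Z,b,W)=dZ^2+\Lambda(b,W).$$
Let
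$$\theta_1=x+y,\quad\theta_2=x+2y,\qquad Z_0=\sin\theta_1+\sin\theta_2,\qquad H_0=\tfrac12(d\theta_1^2+d\theta_2^2).$$
The linearization of $Q$ at any triple with first component $Z_0$ is
$$L(\zeta,b,W)=2\,dZ_0\,d\zeta+\Lambda(b,W).$$

**Lemma 2.**

(i) *There is a triple of trigonometric polynomials $U_0=(Z_0,b_0,W_0)$ with $Q(U_0)=H_0$.*

(ii) *There is a linear differential operator $S$, whose coefficients are trigonometric polynomials, such that $LSh=h$ for every smooth field $h$ of symmetric $2\times2$ matrices on any open set.*

*Proof.* First we show that every field of the form $\partial_y^2h$ is in the range of $\Lambda$. Define $Ah=(b,W)$ by
$$W_1=\partial_yh_{12}-\tfrac12\partial_xh_{22},\qquad W_2=\tfrac12\partial_yh_{22},\qquad b=\tfrac12\partial_y^2h_{11}-\partial_xW_1 .$$
Comparing the three entries gives
$$\Lambda Ah=\partial_y^2h.\tag{2}$$

By a *wave* we mean a linear combination of functions $e^{i(\mu x+\kappa y)}$ with $\mu,\kappa\in\mathbb Z$ and $1\le|\kappa|\le4$. For $j,k\in\{1,2\}$, both $2\cos\theta_j\cos\theta_k-\delta_{jk}$ and $2\sin\theta_j\sin\theta_k-\delta_{jk}$ are waves.

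(i) We have $dZ_0^2=\sum_{j,k}\cos\theta_j\cos\theta_k\,d\theta_j\,d\theta_k$, so the entries of $H_0-dZ_0^2$ are waves. Hence $H_0-dZ_0^2=\partial_y^2h$ for a trigonometric polynomial $h$. Take $(b_0,W_0)=Ah$.

(ii) Let
$$P(\xi)=\prod_{\kappa=1}^4(1+\xi^2/\kappa^2)^2,\qquad M=P(\partial_y).$$
The polynomials $P(\xi)-1$ and $P(\xi-i\kappa)$, for $1\le|\kappa|\le4$, are divisible by $\xi^2$. Moreover,
$$e^{i(\mu x+\kappa y)}Mf=P(\partial_y-i\kappa)\big(e^{i(\mu x+\kappa y)}f\big).$$
It follows that
$$2\sin\theta_j\sin\theta_k\,Mf=\delta_{jk}f+\partial_y^2B_{jk}f,\tag{3}$$
where the $B_{jk}$ are linear differential operators with trigonometric polynomial coefficients. Taking real parts, we may assume that they are real.

The forms $dx^2,d\theta_1^2,d\theta_2^2$ are a basis of the symmetric matrices. Write $h=c_0\,dx^2+c_1\,d\theta_1^2+c_2\,d\theta_2^2$, and set
$$\zeta=\sin\theta_1\,Mc_1+\sin\theta_2\,Mc_2,\qquad Bh=\sum_{j,k=1}^2(B_{jk}c_k)\,d\theta_j^2 .$$
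Since $D^2Z_0=-\sum_j\sin\theta_j\,d\theta_j^2$, the product rule and (3) give
$$L\big(\zeta,\tfrac12c_0,-\zeta\nabla Z_0\big)=c_0\,dx^2-2\zeta D^2Z_0=h+\partial_y^2Bh .$$
By (2), the operator $Sh=(\zeta,\tfrac12c_0,-\zeta\nabla Z_0)-(0,ABh)$ satisfies $LSh=h$. ∎

## 3. The stage

Fix a smooth radial function $\varphi\ge0$ with integral $1$, supported in the unit disc, and let $\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$. For $0<t\le\frac12$ put
$$H=dx^2+t^2H_0 .$$
Then $H>0$ and $|H|\le\operatorname{tr}H\le2$.

**Proposition 3.** *Let $\gamma\ge1$ and $N\in\mathbb N$. There are $C\ge1$ and $t_0\in(0,\frac12]$, depending only on $n,\gamma,N$, with the following property. Let $0<t\le t_0$, $0<a\le t^3$ and $\ell>0$. On an open set $\Omega\subset\mathbb R^2$, let $G$ be a continuous metric, and let $u:\Omega\to\mathbb R^n$ and $E:\Omega\to\mathbb R^{n\times2}$ be smooth. Assume that*
$$\gamma^{-1}I\le G\le\gamma I,\qquad|G-du^2-a^2H|\le2a^2t^3,\qquad\ell|D^2u|\le at^3,\tag{4}$$
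$$E^TE=I,\qquad|Du^TE|\le t^3,\qquad\ell|DE|\le t^3.\tag{5}$$
*Then on $\Omega'=\{p:\overline{B_\ell(p)}\subset\Omega\}$ there is a smooth map $\tilde u$ with*
$$\ell^{-1}|\tilde u-u|+|D\tilde u-Du|+\ell|D^2\tilde u|\le Ca,\tag{6}$$
$$|G*\varphi_\ell-d\tilde u^2|\le Ca^2t^{N+3}.\tag{7}$$

Note that the power $t^3$ in the hypotheses does not depend on $N$.

*Proof.* Replacing $u,E,G$ by $\ell^{-1}u(\ell\,\cdot),E(\ell\,\cdot),G(\ell\,\cdot)$, we may assume $\ell=1$.

We write $f=O(\sigma)$ if $f$ is smooth on $\Omega'$ and $|D^kf|\le C_k\sigma$ there **for every** $k\ge0$, with $C_k$ depending only on $k,n,\gamma,N$. Then $O(\sigma)O(\sigma')=O(\sigma\sigma')$, and the operators $L$ and $S$ map $O(\sigma)$ to $O(\sigma)$.

**Step 1: mollification.** Write $f_*=f*\varphi$. If $|f|\le\sigma$ on $\Omega$, then $f_*=O(\sigma)$. If $|f_i(p')-f_i(p)|\le\sigma_i$ whenever $p\in\Omega'$ and $|p'-p|\le1$, then
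$$(f_1f_2)_*-(f_1)_*(f_2)_*=O(\sigma_1\sigma_2).\tag{8}$$
Indeed, the left side does not change when constants are subtracted from $f_1$ and $f_2$. To bound its derivatives at $p$, subtract $f_i(p)$ from $f_i$ and let all derivatives fall on $\varphi$.

By (4), $du^2\le(\gamma+1)I$. The two facts just stated, applied to (4) and (5), give
$$Du_*=O(1),\qquad D^2u_*=O(at^3),\qquad G_*-du_*^2=a^2(H+t^3f)\ \text{ with } f=O(1),\tag{9}$$
$$E_*=O(1),\qquad DE_*=O(t^3),\qquad E_*^TE_*=I+O(t^3),\qquad Du_*^TE_*=O(t^3).$$
For $t_0$ small, (9) implies $du_*^2\ge(2\gamma)^{-1}I$. Hence the $n\times2$ matrix fields
$$T=Du_*\,(du_*^2)^{-1},\qquad\nu=E_*-T\,Du_*^TE_*$$
are $O(1)$, and they satisfy
$$Du_*^TT=I,\qquad Du_*^T\nu=0,\qquad\nu^T\nu=I+O(t^3),\qquad D\nu=O(t^3).\tag{10}$$

**Step 2: the spiral.** For a smooth triple $U=(Z,b,W)$ on $\Omega'$, define
$$V=(1+t^2b)\begin{pmatrix}\cos(x+tZ)\\ \sin(x+tZ)\end{pmatrix},\qquad w=-tZe_1+t^2W,$$
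$$v=a\,\nu V+a^2\,Tw,\qquad\tilde u=u_*+v .$$
Below, $R_1,R_2,R_3,R$ denote symmetric matrices whose entries are polynomials in $\cos(x+tZ)$, $\sin(x+tZ)$ and the components of $U$ and $DU$. Their degrees are bounded by an absolute constant, and their coefficients are $O(1)$ functions independent of $U$.

Direct computation gives
$$\begin{aligned}dV^2+Dw+Dw^T&=(1+t^2b)^2(dx+t\,dZ)^2+t^4db^2-2t\,dx\,dZ+t^2(DW+DW^T)\\&=dx^2+t^2Q(U)+t^3R_1 .\end{aligned}$$
By (10), $\partial_iu_*\cdot v=a^2w_i$. Differentiating this identity, we obtain
$$d\tilde u^2-du_*^2=a^2(Dw+Dw^T)-2\,v\cdot D^2u_*+dv^2 .$$
The middle term has the form $a^2t^3R_2$, because $D^2u_*=O(at^3)$. For the last term, write
$$a^{-1}\partial_iv=\nu\,\partial_iV+(\partial_i\nu)V+a\,\partial_i(Tw).$$
By (10) and $a\le t^3$, this gives $dv^2=a^2(dV^2+t^3R_3)$. Adding up and using (9), we find
$$d\tilde u^2-G_*=a^2t^2\big(Q(U)-H_0+tR(U)\big),\qquad R=R_1+R_2+R_3-f.\tag{11}$$

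**Step 3: the choice of $U$.** Put $U=U_0+tX$, and let $\zeta$ be the first component of $X$. By Lemma 2(i), $Q(U)=H_0+tLX+t^2d\zeta^2$. So (11) becomes
$$d\tilde u^2-G_*=a^2t^3\big(LX+F(X)\big),\qquad F(X)=t\,d\zeta^2+R(U_0+tX).\tag{12}$$
Every occurrence of $X$ in $F$ carries a factor $t$. By the product and chain rules, if $X,X'=O(1)$ and $X-X'=O(\sigma)$, then
$$F(X)=O(1),\qquad F(X)-F(X')=O(t\sigma).$$

Define $X_0=0$ and $X_{j+1}=-SF(X_j)$ for $0\le j\le N$. By induction, $X_{j+1}=O(1)$ and $X_{j+1}-X_j=O(t^j)$. Since $LS$ is the identity,
$$LX_N+F(X_N)=L(X_N-X_{N+1})=O(t^N).$$
Take $X=X_N$. Then (12) gives (7).

Finally, $v=O(a)$ and $D^2u_*=O(a)$. Also $|u_*-u|+|Du_*-Du|\le2at^3$, by (4), Taylor's formula and the symmetry of $\varphi$. This gives (6). ∎

## 4. Proof of Theorem 1

A smooth immersion $u$ of an open planar set into $\mathbb R^n$ has trivial normal bundle, since that bundle is orientable and the set has the homotopy type of a graph. As $n\ge4$, the immersion therefore has a *normal pair*: a smooth $n\times2$ matrix field $E$ with $E^TE=I$ and $Du^TE=0$.

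To start the iteration we use Nash's original construction, without any estimates.

**Lemma 4.** *Let $u$ be a smooth immersion into $\mathbb R^n$ of a neighbourhood of a compact set $K'\subset\mathbb R^2$. Let $h$ be a continuous positive definite matrix field on $K'$. For every $\eta>0$ there is a smooth immersion $\hat u$ of a neighbourhood of $K'$ with $|\hat u-u|\le\eta$ and $|d\hat u^2-du^2-h|\le\eta$ on $K'$.*

*Proof.* Using a fine smooth partition of unity $\sum\chi_i^2=1$ on $K'$, approximate $h$ uniformly by a finite sum $\sum\chi_i^2h(p_i)$. Diagonalizing each $h(p_i)$ turns this into a finite sum of terms $\chi^2d\theta^2$ with $\theta$ linear. It suffices to add these terms one at a time.

Let $E$ be a normal pair of $u$, and put
$$\hat u=u+\lambda^{-1}\chi\,E\,(\cos\lambda\theta,\ \sin\lambda\theta)^T .$$
As $\lambda\to\infty$, we have $\hat u\to u$ and $d\hat u^2\to du^2+\chi^2d\theta^2$ uniformly on $K'$. In particular, $\hat u$ is an immersion near $K'$ for large $\lambda$. ∎

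**Choice of constants.** Let $K_\rho$ denote the open $\rho$-neighbourhood of $K$. Fix $\rho>0$ so small that, on $K'=\overline{K_{2\rho}}$, we have $0<du^2<g$ and (1) holds for $|z|\le\rho$. After a $C^1$ approximation we may assume that $u$ is smooth. Now make the following choices, in this order.

1. Choose $\gamma\ge1$ with $\gamma^{-1}I\le du^2<g\le\gamma I$ on $K'$. Choose an integer $m$ with $\alpha m\ge2$ and $(1-\alpha)m\ge4$. Let $C,t_0$ be given by Proposition 3 for $N=2m+1$, and put $t=\min\{t_0,1/(2C)\}$. This fixes $H$.

2. Choose $a_0\in(0,t^4]$ with $g-a_0^2H>du^2$ on $K'$.

3. By Lemma 4, choose a smooth immersion $u_0$ with $|u_0-u|\le\epsilon/2$ and $|g-du_0^2-a_0^2H|\le a_0^2t^3$ on $K'$. Fix a normal pair $E$ of $u_0$.

4. Put $a_q=a_0t^{\alpha mq}$ and $\ell_q=\ell_0t^{mq}$, where $\ell_0>0$ is so small that, on $K'$,
$$2\ell_0\le\min\{\rho,\epsilon\},\qquad\ell_0|D^2u_0|\le a_0t^3,\qquad\ell_0|DE|\le t^3,\qquad[g]\,\ell_0^{2\alpha}\le a_1^2t^3 .$$

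The ratio $\ell_q^{2\alpha}/a_{q+1}^2$ does not depend on $q$. So (1) and the symmetry of $\varphi$ give, on $K'$,
$$|g-g*\varphi_{\ell_q}|\le\tfrac12[g]\,\ell_q^{2\alpha}\le\tfrac12a_{q+1}^2t^3 .\tag{13}$$

**Iteration.** We construct smooth maps $u_q$ on $\Omega_q=K_{\rho+2\ell_q}\subset K'$ such that
$$|g-du_q^2-a_q^2H|\le a_q^2t^3,\qquad\ell_q|D^2u_q|\le a_qt^3\qquad\text{on }\Omega_q,\tag{14}$$
$$\ell_q^{-1}|u_{q+1}-u_q|+|Du_{q+1}-Du_q|\le Ca_q\qquad\text{on }\Omega_{q+1}.\tag{15}$$
The map $u_0$ satisfies (14). Given $u_0,\dots,u_q$, we apply Proposition 3 on $\Omega_q$ to $u_q$ and $E$, with
$$a=a_q,\qquad\ell=\ell_q,\qquad G=g-a_{q+1}^2H .$$
By choices 1 and 2, $\gamma^{-1}I\le G\le\gamma I$. The rest of (4) follows from (14) and $|a_{q+1}^2H|\le2a_q^2t^4\le a_q^2t^3$. Condition (5) follows from choice 4 and
$$|Du_q^TE|=|(Du_q-Du_0)^TE|\le C\sum_{j<q}a_j\le2Ca_0\le t^3 .$$

Let $u_{q+1}$ be the resulting map. It is defined on $\Omega_{q+1}$, because $2\ell_{q+1}\le\ell_q$. Estimate (6) gives (15), and also
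$$\ell_{q+1}|D^2u_{q+1}|\le Ct^ma_q=Ct^{(1-\alpha)m}a_{q+1}\le a_{q+1}t^3 .$$
Since $H$ is constant, (7) and (13) give
$$|g-du_{q+1}^2-a_{q+1}^2H|\le\tfrac12a_{q+1}^2t^3+Ca_q^2t^{2m+4}\le a_{q+1}^2t^3 .$$
Thus (14) holds for $q+1$.

**Convergence.** By (15), the maps $u_q$ converge in $C^1$ on $K_\rho$ to a map $\bar u$ with
$$|\bar u-u_0|\le2Ca_0\ell_0\le\epsilon/2,\qquad|D\bar u-Du_q|\le2Ca_q .$$
Hence $|\bar u-u|\le\epsilon$, and $d\bar u^2=g$ by (14).

Let $p,p'\in K_{\rho/2}$ with $0<|p-p'|\le\ell_0$. The segment joining them lies in $K_\rho$. Choose $q$ with $\ell_{q+1}<|p-p'|\le\ell_q$. By (14) and $a_q=a_0(\ell_{q+1}/\ell_1)^\alpha$,
$$|D\bar u(p)-D\bar u(p')|\le4Ca_q+\ell_q\sup|D^2u_q|\le(4C+1)\,a_q\le(4C+1)\,a_0\,\ell_1^{-\alpha}\,|p-p'|^\alpha .$$
Both $\bar u$ and $D\bar u$ are bounded. Multiplying $\bar u$ by a smooth cutoff that is supported in $K_{\rho/2}$ and equals $1$ near $K$, we obtain the required map in $C^{1,\alpha}(\mathbb R^2,\mathbb R^n)$. ∎

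## 5. The exponent is optimal

The obstruction to exponents above $s/2$ goes back to Källén [Kä]. For completeness, here is an explicit example.

**Proposition 5.** *Let $0<\alpha<\alpha'\le1$. The metric $g=dx^2+(1+|x|^{2\alpha})\,dy^2$ satisfies (1), but no neighbourhood of the origin has a $C^{1,\alpha'}$ isometric immersion into any $\mathbb R^n$.*

*Proof.* The function $|x|^{2\alpha}$ is locally of class $C^{0,2\alpha}$ or $C^{1,2\alpha-1}$, so (1) holds.

Suppose that $u$ is such an immersion. Put
$$f=\big(\ell^{-1}u(\ell\,\cdot)\big)*\varphi,\qquad h=df^2,\qquad\psi=|x|^{2\alpha}*\varphi .$$
We work on an arbitrary fixed disc and let $\ell\to0$. The constants in $O(\cdot)$ may now depend on $u$. We have $D^2f=O(\ell^{\alpha'})$, and (8) gives
$$h=dx^2+\big(1+\ell^{2\alpha}\psi(x)\big)\,dy^2+O(\ell^{2\alpha'}).$$
Every smooth $f$ satisfies the identity
$$\partial_x^2h_{22}-2\,\partial_x\partial_yh_{12}+\partial_y^2h_{11}=2\big(|f_{xy}|^2-f_{xx}\cdot f_{yy}\big).$$
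Therefore $\ell^{2\alpha}\psi''=O(\ell^{2\alpha'})$, which forces $\psi''\equiv0$. This is impossible, because $\psi$ is even and unbounded. ∎
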